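\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}

\title{All-Order CP and Flavor Protection in Flavored Gauge Mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-loop A-terms of flavored gauge mediation are known to have real diagonal entries. We show that, at leading order in $F/M^2$, this is true at every loop order and for any set of messenger--matter couplings. It is not enough to make electric dipole moments (EDMs) small. Even a rank-one coupling generates them, and in MFV-like models the up-quark EDM has no parametric suppression. We then give a horizontal symmetry that suppresses the complete EDMs at every loop order, for any charge of the up-type messenger, with arbitrary phases and a general K\"ahler potential. The suppression is $\lambda^{12}$ for the up quark and $\lambda^{10}$ for the down quark, where $\lambda\simeq0.2$. Two choices of the messenger charge give a single light sup or scharm together with a large stop A-term. In these models the parameter that controls $D$ mixing is at most of order $\lambda^{10.5}$, compared with $\lambda^{2.5}$ or $\lambda^{4.5}$ in existing benchmarks. The threshold correction to $\bar\theta$ is a loop factor times $O(\lambda^{14})$ for a light sup, and $O(\lambda^{12})$ for a light scharm.
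\end{abstract}

\section{Introduction}

In flavored gauge mediation (FGM)~\cite{SS}, the messengers have Yukawa couplings to matter~\cite{CP}, and these are controlled by the same theory of flavor as the standard model (SM) Yukawas. The new couplings produce A-terms, which help to raise the Higgs mass~\cite{AGSS}, and they can make one squark much lighter than the others~\cite{GPS}. Benchmarks with a single light stop, scharm or sup were constructed by Ierushalmi, Iwamoto, Lee, Nepomnyashy and Shadmi~\cite{bench}. Flavor constraints on models that resemble minimal flavor violation (MFV) were studied in~\cite{CPZ1,CPZ2}, other messenger couplings were treated in the CP-conserving case in~\cite{EST}, and non-Abelian versions of FGM were built in~\cite{EG}.

The case for small EDMs in these models rests on an observation of~\cite{CPZ2}: the one-loop A-terms have real diagonal entries in the fermion mass basis. Ref.~\cite{bench} stressed that this is independent of the texture of the messenger coupling. It allowed for phases from higher-loop A-terms and from multiple mass insertions, and estimated both to be very small. CP violation in $D$ mixing was less well controlled. The light-sup benchmark of~\cite{bench} and two of its light-scharm benchmarks exceed the bound unless their phases are somewhat small. The light-sup model also lacks a large stop A-term.

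Our aim is to replace these estimates by statements valid at every loop order, and to find models in which a light squark requires no small phases. There are three results.

First, higher loops never generate diagonal A-term phases at leading order in $F/M^2$, for any number of messenger--matter couplings. In the absence of CKM mixing, the complete EDMs therefore vanish through second order in these couplings. This is the most that can be said for a general texture. We compute a non-zero fourth-order term for a rank-one coupling, contrary to a remark in~\cite{bench}, and find that it is unsuppressed in MFV-like models.

Second, a suitable choice of \emph{matter} charges suppresses the complete EDMs whatever the charge of the up-type messenger. Relative to an order-one soft phase, the up and down EDMs are reduced by $\lambda^{12}\simeq4\times10^{-9}$ and $\lambda^{10}\simeq10^{-7}$. This is our main result, Eq.~(\ref{main}). CP is not imposed on the Yukawa couplings or on the K\"ahler potential.

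Third, the same charges allow a single light sup or scharm with a large stop A-term. The parameter $\sqrt{|(\delta^u_{12})_{LL}(\delta^u_{12})_{RR}|}$ is then smaller by $\lambda^8$ than in the light-sup model of~\cite{bench}, and by $\lambda^6$ than in its best light-scharm model. The earlier models align the squarks with the down quarks. This is unnecessary when the messenger couples only to the third doublet, and we align them with the up quarks instead.

Several of our tools are borrowed. We use analytic continuation into superspace~\cite{GR,AGLR}, holomorphic zeros~\cite{NS,LNS}, and an expansion in small spurions with the large couplings kept exactly~\cite{GMFV}. Hiller and Schmaltz used the hermiticity of wave-function factors to protect $\bar\theta$~\cite{HS}. Horizontal symmetries have been combined with spontaneous CP violation to suppress EDMs~\cite{NR}, and recently also with split supersymmetry to protect $\bar\theta$~\cite{HLNO}. The flavor structure closest to ours is spontaneous flavor violation~\cite{SFV}, in which family number and CP are assumed to be broken only by the kinetic terms of one type of singlet quark. Here a similar structure follows from the charges that explain the quark masses, and we bound the departures from it.

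Section~\ref{sec:general} contains the results that hold for any texture, and Sec.~\ref{sec:mfv} applies them to MFV-like models. The new models are in Sec.~\ref{sec:models}, and Sec.~\ref{sec:concl} concludes. The appendices list the soft terms and derive the quark mixing angles.

\section{General structure: A-terms and EDMs}
\label{sec:general}

In the notation of~\cite{bench}, the superpotential is
\begin{equation}
\begin{split}
W=\sum_{I=1}^{N_5}X(T_I\bar T_I+D_I\bar D_I)
&+\bar D_1\,q\,y_U u^c+D_2\,q\,y_D d^c+D_2\,l\,y_L e^c\\
&+H_U\,q\,Y_U u^c+H_D\,q\,Y_D d^c+H_D\,l\,Y_L e^c ,
\end{split}
\label{W}
\end{equation}
with $Y_u=Y_U^*$, $y_u=y_U^*$, etc., and $\bar D\equiv\bar D_1$, $D\equiv D_1$. The background field is $X=M+F\theta^2$. We make $M$ and $F$ real by rephasings and an $R$ rotation, and define
\begin{equation}
x=\frac{F}{M^2},\qquad m_0=\frac{1}{16\pi^2}\frac FM .
\end{equation}
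By leading order in $x$ we mean that powers of $1/M$ are dropped at fixed $F/M$.

As in~\cite{bench}, a Peccei--Quinn symmetry prevents the messengers from generating $\mu$ and $B\mu$, and we do not specify the origin of these terms. We assume that their input values are real in the above convention, as one must also do in minimal gauge mediation. Gravity mediation, neutrino masses and operators suppressed by the flavor scale are neglected.

Integrating out the superpartners and the heavy Higgs doublet, with masses of order $\tilde m$, leaves the SM with Yukawa matrices $Y^{\rm SM}$ and higher-dimension operators. Let $C$ be the coefficient matrix of any electroweak or gluonic dipole operator. In the basis where $Y^{\rm SM}$ is diagonal and positive, we define for each fermion
\begin{equation}
\rho_f=C_{ff}/Y^{\rm SM}_{ff}.
\end{equation}
The corresponding (chromo-)EDM is proportional to $m_f\im\rho_f$. An order-one soft phase gives an $\im\rho_f$ of the order of a loop factor over $\tilde m^2$, and we quote suppressions relative to this size.

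All our statements are perturbative. At each loop order, and for non-zero heavy masses, the soft terms and matching coefficients are smooth functions of the couplings. They can therefore be Taylor expanded in whichever couplings are small.

\subsection{A-terms at all loop orders}
\label{sec:allA}

\emph{At leading order in $x$, at every loop order and at every scale between $\tilde m$ and $M$, the gaugino masses are real and}
\begin{equation}
A_u^*=\frac FM\left(\alpha_qY_u+Y_u\alpha_u^T+\alpha_{H_U}Y_u\right),
\qquad \alpha_\phi=\alpha_\phi^\dagger ,
\label{Aall}
\end{equation}
\emph{with analogous expressions for $A_d$ and $A_l$. The diagonal A-terms are thus real in the basis where the running Yukawa matrix is diagonal and positive.} This holds with $y_u$, $y_d$ and $y_l$ all present. It also holds with any other cubic messenger couplings that respect R-parity and the Peccei--Quinn symmetry.

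Flavor symmetry and messenger number alone do not imply Eq.~(\ref{Aall}). They allow the structures $y_u\Tr(y_u^\dagger Y_u)$ and $y_uy_u^\dagger Y_uy_u^\dagger y_u$, whose diagonal entries are complex.

We use the following result of~\cite{GR,AGLR}. At leading order in $x$, and to all orders in perturbation theory, the soft terms are obtained from the supersymmetric low-energy theory by replacing the messenger mass with $X$ in the wave-function matrices $Z_\phi$ and in the real gauge couplings. This holds in the scheme of~\cite{AGLR}, which we adopt. The holomorphic Yukawa couplings do not depend on $X$.

Every term of $W$ is cubic when $X$ is counted as a field. Perturbation theory therefore has an $R$ symmetry under which $X$ and all other chiral superfields have charge $2/3$. Since $\phi_i^\dagger\phi_k$ is neutral for every $i$ and $k$, each entry of $Z_\phi$ depends on $X$ only through $\ln X^\dagger X$. With $t=\ln M^2$,
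\begin{equation}
Z_\phi(\ln X^\dagger X)=Z_\phi(t)+\frac FM(\theta^2+\bar\theta^2)Z_\phi'(t)
+\frac{F^2}{M^2}\theta^2\bar\theta^2Z_\phi''(t).
\label{Zexp}
\end{equation}
The matrix $Z_\phi(t)$ is hermitian for all real $t$, and hence so are $Z'_\phi$ and $Z''_\phi$. The terms linear in $F$ are removed by the holomorphic redefinition
\begin{equation}
\phi\to Z_\phi^{-1/2}\Big(1-\frac FM\theta^2\alpha_\phi\Big)\phi,
\qquad \alpha_\phi=Z_\phi^{-1/2}Z'_\phi Z_\phi^{-1/2}.
\end{equation}
Substituting this into the Yukawa terms gives Eq.~(\ref{Aall}). For diagonal $Y_u$,
\begin{equation}
(A_u^*)_{ii}=\frac FM\,(Y_u)_{ii}\left[(\alpha_q)_{ii}+(\alpha_u)_{ii}+\alpha_{H_U}\right],
\end{equation}
which is real. The gauge couplings are likewise real functions of $t$, so the gaugino masses are real multiples of $F/M$. A hypercharge D-term, if generated, only adds real flavor-universal scalar masses. This completes the proof.

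We will use the result in the following form. At leading order in $x$, the phases of the messenger couplings can make the low-energy theory complex only through the \emph{off-diagonal} entries of $Z_\phi$, $Z'_\phi$ and $Z''_\phi$.

One consequence concerns the complete EDMs. Suppose that, at some scale above $M$, the fields in Eq.~(\ref{W}) are canonical and $Y_u$, $Y_d$, $Y_l$ are all diagonal. The off-diagonal entries in Eq.~(\ref{Zexp}) then vanish without messenger couplings, and by messenger number they are at least quadratic in these couplings. Each such entry carries generation number, while $\rho_f$ does not, so $\rho_f$ has no term linear in them. At zeroth order in these entries CP is conserved. Hence, to all orders in the gauge and SM Yukawa couplings, and for any texture,
\begin{equation}
\im\rho_f=O(y^4)\qquad(V_{\rm CKM}=1,\ \text{leading order in }x).
\label{y4}
\end{equation}

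\subsection{Rank-one couplings: EDMs at fourth order}
\label{sec:rank1}

We now show that the power in Eq.~(\ref{y4}) cannot be raised. The gluino loop~\cite{IN}, expanded to first order in the LR block $\cX$ of the up-squark mass matrix, gives the EDMs
\begin{equation}
d_i=\kappa M_3\int_0^1dz\,z^2(1-z)\,\im\,(R_L\cX R_R)_{ii},
\qquad |\kappa|=\frac{4e\alpha_s}{9\pi}.
\label{gluino}
\end{equation}
Here $R_L=[z\tilde m_q^2+(1-z)M_3^2]^{-1}$, and $R_R$ is the same matrix with $\tilde m^2_{u_R}$ in place of $\tilde m_q^2$. With $m=\diag(m_u,m_c,m_t)$, Appendix~\ref{app:soft} gives
\begin{equation}
\cX=-m_0\,(y_uy_u^\dagger m+2m\,y_u^\dagger y_u)-\mu\cot\beta\;m .
\end{equation}

Take $y_d=0$ and $y_u=y\,ab^\dagger$, where $y>0$ and $a,b$ are unit vectors in the quark mass basis. Let $P=aa^\dagger$ and $Q=bb^\dagger$. We work to first order in the SM Yukawas. At this order the other one-loop diagrams involve electroweak gauge couplings, so they cannot cancel Eq.~(\ref{gluino}) identically. The squark masses are
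\begin{equation}
\tilde m_q^2=\bar m_q^2+\Delta P,\qquad
\tilde m_{u_R}^2=\bar m_u^2+2\Delta Q,\qquad
\Delta=m_0^2y^2(6y^2-G-\xi),
\label{Delta}
\end{equation}
with $\bar m_{q,u}^2$, $G$ and $\xi$ defined in Appendix~\ref{app:soft}.

A rank-one shift can be resummed exactly, as in~\cite{EST}. We have $R_L=\ell_0(1-P)+\ell_1P$ and $R_R=r_0(1-Q)+r_1Q$, where the eigenvalues $\ell_{0,1}$ and $r_{0,1}$ are positive and satisfy
\begin{equation}
\ell_1-\ell_0=-z\Delta\,\ell_0\ell_1,\qquad r_1-r_0=-2z\Delta\,r_0r_1 .
\end{equation}
Thus $R_L\cX R_R$ is a real combination of $m$, $Pm$, $mQ$ and $PmQ$. Only the last has complex diagonal entries, and its coefficient is
\[
-m_0y^2\left[\ell_1(r_1-r_0)+2r_1(\ell_1-\ell_0)\right]-\mu\cot\beta\,(\ell_1-\ell_0)(r_1-r_0).
\]
In terms of $w_k=a_kb_k^*$, we obtain
\begin{equation}
\begin{split}
d_i={}&2\kappa M_3\Delta\sum_km_k\im(w_iw_k^*)\\
&\times\int_0^1dz\,z^3(1-z)\,\ell_1r_1
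\left[m_0y^2(\ell_0+r_0)-z\Delta\,\mu\cot\beta\,\ell_0r_0\right].
\end{split}
\label{rank1}
\end{equation}
The first term in the integrand is positive. The result is therefore generically non-zero, and it starts at order $y^4$.

A footnote in~\cite{bench} states that a rank-one $y_u$ generates no imaginary part when $y_d=0$. Equation~(\ref{rank1}) shows that a further condition is needed. If the $w_k$ share a common phase modulo $\pi$, then $y_u$ can be made real by rephasing the quarks and $\bar D$, and for $Y_d=0$ no EDM arises at any order. In general, however, two relative phases remain.

Even a single entry of $y_u$ in the flavor basis does not ensure this condition. The $(y_u)_{22}$ model of~\cite{bench} has $w_2\sim1$ and $w_3\sim\lambda^3$, with a relative phase that is non-zero when $(Y_u)_{22}(Y_u)_{33}(Y_u)_{23}^*(Y_u)_{32}^*$ is complex. Its charm EDM is then proportional to $\lambda^3m_t\sim m_c$.

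\section{MFV-like models: an unsuppressed up-quark EDM}
\label{sec:mfv}

In the MFV-like models of~\cite{bench}, the entries $y_{ik}$ of $y_u$ in the mass basis have $y_{33}\sim1$ and $y_{13}\sim y_{31}\sim\lambda^3$, while $m_u/m_t\sim\lambda^6$. We now keep the top Yukawa $Y_t$ exactly in the soft terms, and expand in $\lambda$. The entries we need are
\begin{align}
(\tilde m_q^2)_{13}&=m_0^2c_L\,y_{13}y_{33}^*, &
(\tilde m_{u_R}^2)_{31}&=2m_0^2c_R\,y_{33}^*y_{31},\nonumber\\
\cX_{13}&=-m_0m_t\,y_{13}y_{33}^*, &
\cX_{31}&=-2m_0m_t\,y_{33}^*y_{31},
\end{align}
and $\cX_{33}=-m_t(3m_0|y_{33}|^2+\mu\cot\beta)$, where
\[
c_L=6|y_{33}|^2+5Y_t^2-G-\xi,\qquad c_R=c_L-Y_t^2 .
\]
The leading complex terms in Eq.~(\ref{gluino}) are
\[
(R_L)_{13}\cX_{31}(R_R)_{11}+(R_L)_{11}\cX_{13}(R_R)_{31}+(R_L)_{13}\cX_{33}(R_R)_{31}.
\]
For a common diagonal squark and gluino mass $\tilde m$, they give
\begin{equation}
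d_u=\kappa\,m_t\im(y_{13}y_{31}y_{33}^{*2})\,\frac{m_0^3}{\tilde m^5}
\left[\frac{c_L+c_R}{10}
-\frac{c_Lc_R\,m_0(3m_0|y_{33}|^2+\mu\cot\beta)}{15\,\tilde m^2}\right].
\label{dmfv}
\end{equation}
This is a flavored EDM of the kind studied in~\cite{HNP,GIP}, and the analogous invariant for leptons appears in~\cite{CPZ2}. Here $m_t|y_{13}y_{31}|\sim m_u$, so $\im\rho_u$ is not suppressed by any power of $\lambda$.

For a rough estimate we take values close to those of the point MFV-t of~\cite{bench}: $m_0=1.7$~TeV, $\tilde m=2$~TeV, $\mu\cot\beta=0.3$~TeV, $|y_{33}|=0.8$ and $c_L\simeq c_R\simeq-2$. For $|y_{13}y_{31}|=\lambda^6$ and a maximal phase, $|d_u|\sim10^{-25}\,e\,$cm. The neutron limit is $1.8\times10^{-26}\,e\,$cm~\cite{nEDM}. Given the unknown coefficients and hadronic factors, this does not exclude the benchmark, but the effect cannot be neglected.

\section{Up-aligned models}
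\label{sec:models}

The phases found above arise from mixing between generations in the up sector. We therefore choose charges that put the CKM mixing in $Y_d$ and make the up-sector mixing very small, including its K\"ahler part.

The horizontal symmetry is U(1)$^3$, with each factor broken by a spurion of charge $-1$ and size $\lambda$. For a charge vector $n$, let $|n|=\sum_a|n_a|$. A K\"ahler term of charge $n$ has a coefficient of order $\lambda^{|n|}$. The same is true of a superpotential term, unless some $n_a$ is negative, in which case the term is absent. All order-one coefficients are arbitrary complex numbers, subject to the K\"ahler metric being hermitian and positive. We take
\begin{equation}
\begin{aligned}
&Q_1(5,0,0), &&Q_2(0,4,0), &&Q_3(0,0,2),\\
&u_1(-5,7,0), &&u_2(4,-4,0), &&u_3(0,0,-2),\\
&d_1(1,0,0), &&d_2(0,0,0), &&d_3(0,0,0).
\end{aligned}
\label{charges}
\end{equation}
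The Higgs fields and $X$ are neutral, and $D$ and $\bar D$ have opposite charges. We set $y_d=y_l=0$, which the U(1)$_X$ of Appendix~A of~\cite{bench} enforces. Any further messenger pairs are odd under a messenger parity.

The charges of the operators $q_iu^c_k$ are
\begin{equation}
Q_i+u_k=\begin{pmatrix}
(0,7,0)&(9,-4,0)&(5,0,-2)\\
(-5,11,0)&(4,0,0)&(0,4,-2)\\
(-5,7,2)&(4,-4,2)&(0,0,0)
\end{pmatrix}.
\label{qu}
\end{equation}
Every off-diagonal entry has a negative component, so the superpotential has
\begin{equation}
Y_u\sim\hat Y\equiv\diag(\lambda^7,\lambda^4,1),\qquad
Y_d\sim\begin{pmatrix}
\lambda^6&\lambda^5&\lambda^5\\
\lambda^5&\lambda^4&\lambda^4\\
\lambda^3&\lambda^2&\lambda^2
\end{pmatrix}.
\end{equation}
These give the quark mass hierarchies, $V_{us}\sim\lambda$, $V_{cb}\sim\lambda^2$, $V_{ub}\sim\lambda^3$, and an order-one CKM phase. If the messenger charge allows a term $XDH_U$, we absorb it into $\bar D$. This redefinition is holomorphic and respects the charges, so $Y_u$ stays diagonal.

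For $i\neq k$, define $\eta_{ik}=\eta_{ki}=\lambda^{|Q_i-Q_k|}$. Then
\begin{equation}
\eta_{12}=\lambda^9,\qquad\eta_{13}=\lambda^7,\qquad\eta_{23}=\lambda^6,
\qquad \eta_{il}\eta_{lk}\le\eta_{ik},
\label{eta}
\end{equation}
and Eqs.~(\ref{charges}) and (\ref{qu}) give
\begin{equation}
\lambda^{|Q_i+u_k|}=\eta_{ik}\hat Y_k,\qquad
\lambda^{|u_i-u_k|}=\eta_{ik}\hat Y_i\hat Y_k .
\label{sizes}
\end{equation}

Two messenger charges will be of special interest:
\begin{equation}
\text{A31}:\ \bar D(5,-7,-2),\qquad\qquad \text{A32}:\ \bar D(-4,4,-2).
\end{equation}
Adding either to Eq.~(\ref{qu}) leaves one neutral entry, and gives each of the other eight a negative component. The coupling $y_u$ then has exactly one entry, $(y_u)_{3j}=y\sim1$, with $j=1$ in A31 and $j=2$ in A32. The term $XDH_U$ is forbidden, and the K\"ahler term $\zeta H_U^\dagger\bar D$ has $\zeta\sim\eta_{3j}\hat Y_j$.

Below, $O(\lambda^n)$ refers to small $\lambda$ at fixed order-one coefficients, $\tan\beta$ and heavy masses. We do not expand in $Y_t$, in order-one messenger couplings, or in squark mass splittings.

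\subsection{Arbitrary messenger charge: EDMs}
\label{sec:edm}

\emph{Consider either (a) any messenger charge, at leading order in $x$, or (b) the models A31 and A32, at any $x<1$. Then at every loop order}
\begin{equation}
\boxed{\;\im\rho_{u,c,t}=O(\lambda^{12}),\qquad
\im\rho_d=O(\lambda^{10}),\qquad
\im\rho_{s,b}=O(\lambda^{8}).\;}
\label{main}
\end{equation}
\emph{The lepton $\im\rho_f$, the coefficient of the CP-odd three-gluon operator, and the threshold correction $\delta\bar\theta$ to the strong CP angle are all $O(\lambda^{12})$.}

The idea of the proof is that a phase requires leaving a generation and returning to it, and each of the two steps costs at least $\lambda^6$.

\paragraph{Selection rule.}
Each parameter of charge $n$ at the flavor scale is $O(\lambda^{|n|})$. By the triangle inequality, so is any monomial of total charge $n$. Hence any quantity of charge $n$ that is smooth in the parameters is $O(\lambda^{|n|})$. This covers running, threshold corrections, and canonical normalization by hermitian square roots.

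\paragraph{Parameters.}
We normalize $d^c$ and the leptons canonically at the flavor scale, and make $Y_l$ diagonal and real. We leave $q$, $u^c$, $H_U$ and $\bar D$ in the holomorphic basis, and make the diagonal matrix $Y_u$ real by rephasing $u^c_k$.

The group U(3)$_d$ is now broken only by $Y_d$. Quantities without a $d^c$ index thus depend on $Y_d$ only through $\Sigma=Y_dY_d^\dagger$. Quantities that transform like $Y_d$ have the form $\cB Y_d$, with $\cB$ a U(3)$_d$ singlet.

In case (b) we use the parameters at the flavor scale, and make $y$ real by rephasing $\bar D$ and $D$. The only complex parameters left are $\zeta$ and the off-diagonal entries of $Z_q$, $Z_u$ and $\Sigma$.

In case (a), $y_u$ can contain irremovable phases, so we use the low-energy parameters of Sec.~\ref{sec:allA} instead. Let $Z^{(p)}$, $p=0,1,2$, denote $Z$, $Z'$, $Z''$. By U(3)$_d$ covariance, $Z_d^{(p)}$ is a real multiple of the identity plus (the transpose of) $Y_d^\dagger f^{(p)}Y_d$. The matrix $f^{(p)}$ can be chosen hermitian, and it obeys the selection rule. By Sec.~\ref{sec:allA}, the only complex parameters are then the off-diagonal entries of $Z_q^{(p)}$, $Z_u^{(p)}$, $f^{(p)}$ and $\Sigma$.

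In both cases we call these complex parameters \emph{mixing parameters}. We track them with two spurious symmetries:
\begin{itemize}
\item The three generation numbers $N_i$, under which $q_i$ has charge $1$ and $u_i^c$ has charge $-1$.
\item The rephasings U(1)$_k$ of $u^c_k$, for $k=1,2$.
\end{itemize}
In case (b), $\bar D$ and $D$ transform so that $y$ and $X$ are neutral under both.

Every mixing parameter carries generation number, and no real parameter does. By Eqs.~(\ref{eta}) and (\ref{sizes}), every mixing parameter is $O(\lambda^6)$. Those charged under U(1)$_k$ are entries of $Z_u^{(p)}$ and, for $k=j$, $\zeta$. They are all $O(\lambda^6\hat Y_k)$. The only real parameter charged under U(1)$_k$ is $(Y_u)_{kk}$.

\paragraph{Phases.}
CP conjugates all parameters. Hence $Y^{\rm SM}$ and $C$ have real Taylor coefficients, and CP-odd quantities vanish without mixing parameters. A monomial that is neutral under all $N_i$ contains either no mixing parameter or at least two. The CP-odd part of any smooth, generation-neutral U(3)$_d$ singlet is therefore $O(\lambda^{12})$. This proves the claims for the leptons and for the three-gluon operator.

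Now let $B$ be $Y_u^{\rm SM}$ or an up-type dipole matrix. The selection rule gives $B_{kk}=O(\hat Y_k)$ and $B_{ik}=O(\eta_{ik}\hat Y_k)$. A complex monomial in $B_{kk}$ contains at least two mixing parameters. For $k=1,2$ it must also contain a parameter charged under U(1)$_k$. This is either $(Y_u)_{kk}$, or a mixing parameter of size $O(\lambda^6\hat Y_k)$. Either way,
\begin{equation}
\im B_{kk}=O(\lambda^{12}\hat Y_k).
\end{equation}
In particular, there is no $m_t/m_u$ enhancement as in Eq.~(\ref{dmfv}).

Let $\cK$ be the set of bounded $3\times3$ matrices $E$ with
\begin{equation}
\im E_{kk}=O(\lambda^{12}),\qquad E_{ik}=O(\eta_{ik})\quad(i\ne k).
\end{equation}
The results so far say that
\begin{equation}
Y_u^{\rm SM}=\cA_u\hat Y,\qquad C_u=\cB_u\hat Y,\qquad
Y_d^{\rm SM}=\cA_dY_d,\qquad C_d=\cB_dY_d,
\end{equation}
with $\cA_{u,d},\cB_{u,d}\in\cK$. The diagonal entries of $\cA_{u,d}$ are of order one, since they are present at tree level.

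By Eq.~(\ref{eta}), $\cK$ is closed under products. It is also closed under inversion when the diagonal entries are of order one. The determinant of any element of $\cK$ is real up to $O(\lambda^{12})$.

The correction $\delta\bar\theta$ consists of $\arg\det\cA_u$, $\arg\det\cA_d$, and flavor-singlet terms such as the radiative phase of the gluino mass. Each is $O(\lambda^{12})$, as claimed. Each also carries a loop factor, because hermitian wave-function factors do not change the phase of a determinant.

\paragraph{Mass basis.}
In either quark sector, $C=EY^{\rm SM}$ with $E=\cB\cA^{-1}\in\cK$. If $v$ is the unit left singular vector of $Y^{\rm SM}$ belonging to $f$, then $\rho_f=v^\dagger Ev$. Therefore
\begin{equation}
|\im\rho_f|\le O(\lambda^{12})+\sum_{i\ne k}|v_iv_k|\,O(\eta_{ik}).
\label{vEv}
\end{equation}
Appendix~\ref{app:basis} shows that the left mixing angles of the up quarks are $O(\eta_{ik})$. For $u$, $c$ and $t$ the sum is thus $O(\lambda^{12})$.

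Since these angles are negligible, the down-quark vectors have the sizes of the CKM columns. For $d$ we have $v\sim(1,\lambda,\lambda^3)$, and the terms in the sum are $\lambda\eta_{12}$, $\lambda^3\eta_{13}$ and $\lambda^4\eta_{23}$. All three equal $\lambda^{10}$. For $s$ and $b$ the largest term is $\lambda^2\eta_{23}=\lambda^8$. This proves Eq.~(\ref{main}).

\subsection{Large $(y_u)_{31}$ or $(y_u)_{32}$: flavor violation and $\bar\theta$}
\label{sec:flavor}

Small EDMs do not by themselves make a model viable. A messenger coupling that splits $q_1$ from $q_2$ necessarily contributes to $K$ or $D$ mixing~\cite{BGNP}. The models A31 and A32 avoid this.

Let $(\delta^q_{ik})_{MM}$ be an off-diagonal entry of a squark mass-squared matrix in the quark mass basis, divided by the average mass squared. \emph{In A31 and A32, at every loop order and for any $x<1$,}
\begin{align}
(\delta^u_{12},\delta^u_{13},\delta^u_{23})_{LL}&=O(\lambda^{9},\lambda^{7},\lambda^{6}),\label{uLL}\\
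(\delta^u_{12},\delta^u_{13},\delta^u_{23})_{RR}&=O(\lambda^{12},\lambda^{14},\lambda^{10}),\label{uRR}\\
(\delta^d_{ik})_{LL}&=V_{ti}^*V_{tk}\,\big[r+O(\lambda^4)\big],\label{dLL}\\
(\delta^d_{12},\delta^d_{13},\delta^d_{23})_{RR}&=O(\lambda^{10},\lambda^{8},\lambda^{6}),\label{dRR}
\end{align}
\emph{where the real number $r$ is the relative mass-squared splitting of the third doublet.}

For the up sector, the selection rule gives $(\tilde m_q^2)_{ik}=O(\eta_{ik})$ and $(\tilde m^2_{u_R})_{ik}=O(\eta_{ik}\hat Y_i\hat Y_k)$ in units of $\tilde m^2$. By Appendix~\ref{app:basis}, the left mixing angles are $O(\eta_{ik})$. The right ones are $O(\eta_{ik}\hat Y_i/\hat Y_k)$ for $i<k$, that is, $O(\lambda^{12},\lambda^{14},\lambda^{10})$. Rotating to the mass basis gives Eqs.~(\ref{uLL}) and (\ref{uRR}), even for order-one splittings. Equation~(\ref{dRR}) follows because the non-universal part of $\tilde m^2_{d_R}$ has the form $Y_d^\dagger fY_d$ with $f$ bounded.

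For Eq.~(\ref{dLL}), rescale the doublets so that $Z_q$ has unit diagonal at the flavor scale. Every remaining parameter with a $q_1$ or $q_2$ index is $O(\lambda^4)$. Setting these parameters to zero restores a U(2) acting on $q_1$ and $q_2$. Each of them is charged under a rephasing of $q_1$ or $q_2$, so none appears linearly in a diagonal mass. Hence
\begin{equation}
(\tilde m_q^2)_{22}-(\tilde m_q^2)_{11}=O(\lambda^8)\,\tilde m^2 .
\end{equation}
Rotating from the up to the down mass basis now gives
\begin{equation}
(\delta^d_{ik})_{LL}=rV_{ti}^*V_{tk}+O(\lambda^8)V_{ci}^*V_{ck}
+\sum_{a\ne b}O(\eta_{ab})V_{ai}^*V_{bk}.
\end{equation}
The last two terms are $O(\eta_{ik})$, and $\eta_{ik}\sim\lambda^4|V_{ti}V_{tk}|$. This proves Eq.~(\ref{dLL}).

The down-sector LL entries thus have the MFV form, including its phases. The up-sector LL entries are no larger in order than $(Y_dY_d^\dagger)_{ik}$, which running generates even in minimal gauge mediation.

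Table~\ref{tab} compares the $D$-mixing parameters with those of~\cite{bench}. The bound used there on the geometric mean is $3\times10^{-3}$, for order-one phases and 1~TeV masses. The $(y_u)_{11}$ and $(y_u)_{22}$ benchmarks have values between $0.011$ and $0.016$. In A31 and A32 the parametric size is at most $\lambda^{10.5}\simeq5\times10^{-8}$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|ll|ccc|c|}
\hline
Model & Light squark & $(\delta^u_{12})_{LL}$ & $(\delta^u_{12})_{RR}$ & Geom.\ mean & Large $A_t$\\
\hline
$(y_u)_{11}$~\cite{bench} & sup & $\lambda$ & $\lambda^4$ & $\lambda^{2.5}$ & no\\
$(y_u)_{22}$~\cite{bench} & scharm & $\lambda$ & $\lambda^4$ & $\lambda^{2.5}$ & no\\
$(y_u)_{32}$~\cite{bench} & scharm or stop & $\lambda^5$ & $\lambda^4$ & $\lambda^{4.5}$ & yes\\
\hline
A31 & sup or stop & $\lambda^9$ & $\lambda^{12}$ & $\lambda^{10.5}$ & yes\\
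A32 & scharm or stop & $\lambda^9$ & $\lambda^{12}$ & $\lambda^{10.5}$ & yes\\
\hline
\end{tabular}
\caption{Parameters controlling $D$ mixing. The last two rows are upper bounds on the order in $\lambda$, and include all K\"ahler and loop corrections.}
\label{tab}
\end{table}

In A31 the bound on the strong CP angle improves to
\begin{equation}
\delta\bar\theta=O(\lambda^{14}).
\label{theta14}
\end{equation}
To see this, note that the mixing parameters that carry $N_1$, including $\zeta$, are $O(\lambda^7)$. A neutral monomial that contains one of them contains at least two. By the counting of Sec.~\ref{sec:edm}, setting them all to zero changes $\delta\bar\theta$ by $O(\lambda^{14})$.

We then normalize the second and third generations by triangular transformations with positive diagonal entries, chosen so that $q_3$ and $u_3^c$ are only rescaled. The coupling $y_u$ keeps its single entry, while $(Y_u)_{32}=O(\lambda^{10})$ and $(Y_u)_{23}=O(\lambda^{14})$.

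The U(2) acting on $u^c_2$ and $u^c_3$ is now broken only by $Y_u$. The 2--3 block of $Y_u^{\rm SM}$ is therefore a smooth function of $Y_uY_u^\dagger$ and $\Sigma$, multiplying the same block of $Y_u$. The only complex parameters in $\delta\bar\theta$ are then $\Sigma_{23}=O(\lambda^6)$ and $(Y_uY_u^\dagger)_{23}=O(\lambda^{14})$. A neutral complex monomial needs both, and is $O(\lambda^{20})$. This proves Eq.~(\ref{theta14}).

With a loop factor $\alpha_s/4\pi$ and unit coefficients, the bounds on $\delta\bar\theta$ correspond to $10^{-12}$ in A31 and $3\times10^{-11}$ in A32. These numbers are only indicative. For example, at $\tan\beta=10$ the bottom Yukawa is about $3\lambda^2$, which raises $\Sigma$ by an order of magnitude. The models do not explain why $\bar\theta$ is small at high scales. They do show that order-one squark splittings need not spoil such an explanation.

The third U(1) is not essential for most of the gain. The replacement
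\[
(n_1,n_2,n_3)\to(n_1+n_3/2,\;n_2+n_3/2)
\]
gives integer charges under U(1)$\times$U(1), the group used in~\cite{bench}. From Eq.~(\ref{qu}) one checks that $Y_u$, $Y_d$ and $y_u$ keep their textures in A31 and A32. Equation~(\ref{sizes}) and the inequality in Eq.~(\ref{eta}) still hold, now with $\eta_{13}=\lambda^5$ and $\eta_{23}=\lambda^4$. The same proofs leave Table~\ref{tab} unchanged and give $\im\rho_{u,d}=O(\lambda^8)$.

\subsection{Spectra: light up or charm squark}

At leading order in $\lambda$, the only quark Yukawa couplings are $Y_t$ and $y$. Appendix~\ref{app:soft} then gives, at the messenger scale,
\begin{equation}
\delta\tilde m^2_{q_3}=\Delta,\qquad
\delta\tilde m^2_{u_j}=2\Delta+2y^2Y_t^2m_0^2,\qquad
\delta\tilde m^2_{u_3}=-2y^2Y_t^2m_0^2,
\label{shifts}
\end{equation}
and $(A_u)_{33}=-y^2Y_tm_0$, with $\Delta$ as in Eq.~(\ref{Delta}). The other squarks keep their gauge-mediated masses. At this scale $\tilde u_j$ is lighter than the R-stop when $6y^2+2Y_t^2<G+\xi$, and heavier otherwise.

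Let $u_k$ be the singlet of the first two generations that does not couple to the messenger. The combinations
\[
\tilde m^2_{u_j}-\tilde m^2_{u_k}\qquad\text{and}\qquad
2(\tilde m^2_{q_3}-\tilde m^2_{q_1})-(\tilde m^2_{u_3}-\tilde m^2_{u_k})
\]
do not run at one loop (see also~\cite{RGI}). The gauge terms cancel in each difference, and the top Yukawa term is twice as large for $u_3$ as for $q_3$. By Eq.~(\ref{shifts}), the two combinations are equal at $M$. At low energies we therefore have
\begin{align}
\tilde m^2_{u_j}-\tilde m^2_{u_k}&=2y^2\,(6y^2+Y_t^2-G-\xi)\,m_0^2,\label{split}\\
2\tilde m^2_{q_3}-\tilde m^2_{u_3}-\tilde m^2_{u_j}&=2\,(\tilde m^2_{q_1}-\tilde m^2_{u_k}),
\end{align}
with the couplings evaluated at $M$. The second relation ties the light squark to the two stops.

As an illustration, take $N_5=1$, $M=3\times10^6$~GeV and $F/M=5.25\times10^5$~GeV, the scales of the point U32-c of~\cite{bench}. We use the rounded inputs $g_3^2=0.8$, $g_2^2=0.41$, $g_1^2=0.25$ and $Y_t^2=0.5$ at $M$. Then
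\[
m_0=3.3~\text{TeV},\qquad G+\xi=6.54,\qquad
\bar m_u^2=1.74\,m_0^2,\qquad \bar m_q^2=1.96\,m_0^2 .
\]
Running down by three decades, the gluino adds $\frac89[M_3^2(\tilde m)-M_3^2(M)]=0.34\,m_0^2$ to every squark mass squared.

The splitting~(\ref{split}) reaches $-3.0\,m_0^2$ at its minimum, so $y$ can be chosen to make $\tilde u_j$ as light as desired. For $y^2=0.8$, and with only the gluino term in the running, we find
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|cccc|}
\hline
 & $\tilde u_j$ & $\tilde q_3$ & $\tilde u_3$ & other squarks\\
\hline
$\tilde m^2/m_0^2$ & 0.10 & 0.91 & 1.28 & 2.1--2.3\\
mass [TeV] & 1.0 & 3.2 & 3.8 & 4.8--5.0\\
\hline
\end{tabular}
\end{center}
The gluino is near 3.4~TeV, and $(A_u)_{33}/Y_t=-2.7$~TeV at $M$. The light mass results from a cancellation, so the omitted corrections will shift the required value of $y$.

At this order in $\lambda$, A32 has the same couplings as the $(y_u)_{32}$ model of~\cite{GPS,bench}, and A31 follows from it by exchanging $u^c_1$ and $u^c_2$. The stop and Higgs sectors of the three models therefore agree at this order. Ref.~\cite{bench} reports a Higgs mass of 125~GeV for U32-c, with an uncertainty of a few GeV, against 118~GeV for its light-sup point. In A31 the stop sector responsible for the higher value comes with a light sup.

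\section{Conclusions}
\label{sec:concl}

At leading order in $F/M^2$, the diagonal A-terms of FGM are real at every loop order. For a general texture and no CKM mixing, this postpones EDMs to fourth order in the messenger couplings, where they can be large. With the charges of Eq.~(\ref{charges}), it leads to a bound on the complete EDMs that holds for any charge of the up-type messenger.

The models A31 and A32 combine this protection with a single light sup or scharm and a large stop A-term. Their $D$-mixing parameter is six to eight powers of $\lambda$ below that of the earlier benchmarks, and no phase in the flavor sector needs to be small. A light first- or second-generation squark in FGM therefore need not be accompanied by a signal in charm mixing or in EDMs.

Our results are analytic. We have not computed pole masses or the Higgs mass, or compared the spectra with current LHC searches. The phase of $B\mu$ remains an assumption, as in minimal gauge mediation.

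\appendix

\section{Soft terms}
\label{app:soft}

We quote the soft terms for $y_d=y_l=0$ from~\cite{AGSS,bench}. Define
\[
G=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2,\qquad \xi=\tfrac{8\pi^2}{3}x^2h(x),
\]
where $h(x)=1+\frac45x^2+O(x^4)$ is the one-loop function given there. The gauge-mediated masses are
\begin{align}
\bar m_q^2&=N_5m_0^2\left(\tfrac83g_3^4+\tfrac32g_2^4+\tfrac1{30}g_1^4\right),\nonumber\\
\bar m_u^2&=N_5m_0^2\left(\tfrac83g_3^4+\tfrac8{15}g_1^4\right),\qquad
\bar m_d^2=N_5m_0^2\left(\tfrac83g_3^4+\tfrac2{15}g_1^4\right).
\end{align}
With $\tau=3\Tr(y_u^\dagger Y_u)$ and $\omega=3\Tr(y_u^\dagger y_u)-G-\xi$, the new terms at the messenger scale are
\begin{align}
\delta\tilde m_q^2/m_0^2={}&\omega\,y_uy_u^\dagger+3(y_uy_u^\dagger)^2
+2y_uY_u^\dagger Y_uy_u^\dagger-2Y_uy_u^\dagger y_uY_u^\dagger\nonumber\\
&+\tau\,y_uY_u^\dagger+\tau^*Y_uy_u^\dagger,\\
\delta\tilde m_{u_R}^2/(2m_0^2)={}&\omega\,y_u^\dagger y_u+3(y_u^\dagger y_u)^2
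+y_u^\dagger(Y_uY_u^\dagger+Y_dY_d^\dagger)y_u-Y_u^\dagger y_uy_u^\dagger Y_u\nonumber\\
&+\tau^*y_u^\dagger Y_u+\tau\,Y_u^\dagger y_u,\\
\delta\tilde m_{d_R}^2/m_0^2={}&-2Y_d^\dagger y_uy_u^\dagger Y_d,\\
A_u^*/m_0={}&-y_uy_u^\dagger Y_u-2Y_uy_u^\dagger y_u .
\end{align}
These expressions enter only the explicit EDM formulae and the spectra. The all-order results do not depend on them.

\section{Calculation of the up-quark mixing angles}
\label{app:basis}

Let $Y=\cA\hat Y$, where $\cA\in\cK$ has diagonal entries of order one. Set $N=\cA^\dagger\cA\in\cK$, so that $Y^\dagger Y=\hat YN\hat Y$. As a quadratic form, $N$ equals its diagonal part up to a factor $1+O(\lambda^6)$. By the minimax principle, the eigenvalues of $Y^\dagger Y$ are
\begin{equation}
\sigma_k^2=\hat Y_k^2N_{kk}\,[1+O(\lambda^6)].
\end{equation}
Write the $k$-th eigenvector as $\hat Y^{-1}s$. The eigenvalue equation is $\hat Y^2Ns=\sigma_k^2s$, and for $i\neq k$ it reads
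\begin{equation}
s_i=p_i\sum_{l\ne i}N_{il}s_l,\qquad
p_i=\frac{\hat Y_i^2}{\sigma_k^2-\hat Y_i^2N_{ii}}
=O\big(\min(1,\hat Y_i^2/\hat Y_k^2)\big).
\end{equation}
These are two linear equations for the two components with $i\ne k$, coupled by coefficients of size $O(\lambda^6)$. They determine both components in terms of $s_k$, which is therefore non-zero. Setting $s_k=1$ and using $\eta_{il}\eta_{lk}\le\eta_{ik}$ gives $s_i=O(p_i\eta_{ik})$.

The right singular vector $v^R$ is proportional to $\hat Y^{-1}s$, and the left one $v^L$ to $\cA s$. Hence, for $i\neq k$,
\begin{equation}
\frac{v^L_i}{v^L_k}=O(\eta_{ik}),\qquad
\frac{v^R_i}{v^R_k}=O\!\left(\eta_{ik}\min\Big(\frac{\hat Y_i}{\hat Y_k},\frac{\hat Y_k}{\hat Y_i}\Big)\right).
\end{equation}

\end{document}
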